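\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\wed}{wedge}
\DeclareMathOperator{\link}{Lk}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Wedge operations and increasing functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14M25, 52B20, 57S12}
\keywords{toric variety, complete fan, characteristic map, simplicial wedge}

\begin{abstract}
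Toric manifolds and their topological analogues are encoded by characteristic maps over simplicial spheres. Choi and Park showed that a characteristic map over a simplicial wedge is determined by its two projections, and that it is non-singular, positively oriented, or fan-giving exactly when both projections are. Their proof of the statement about fans relies on the Todd genus of a multi-fan.

We give an elementary proof of the whole theorem. The two projected fans differ by a family of increasing functions of one variable, and the characteristic map over the wedge is inverted by taking the minimum of two numbers.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{toric manifold} is a compact smooth toric variety. It is described by a complete non-singular fan, hence by a simplicial sphere $K$ with a lattice vector $\lambda(j)$ attached to each vertex $j$. Such an assignment $\lambda$ is called a \emph{characteristic map}. If the cones spanned by the vectors are allowed to overlap, the same data describe the quasitoric manifolds of \cite{DJ91} and, as spaces with a compact torus action, the topological toric manifolds of \cite{IFM13}. When the cones do form a fan over $K$, the map $\lambda$ is called \emph{fan-giving}.

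The \emph{simplicial wedge} replaces a vertex $v$ of $K$ by two vertices $v_1$ and $v_2$, and produces a sphere $\wed_v(K)$ of one dimension higher in which both new vertices have link $K$. Reducing a characteristic map $\lambda$ over the wedge modulo $\lambda(v_i)$ gives a characteristic map $\proj_{v_i}\lambda$ over $K$, called a \emph{projection}. Ewald \cite{Ewa86} constructed the fans over the wedge whose two projections coincide, and Bahri, Bendersky, Cohen and Gitler \cite{BBCG15} studied the corresponding quasitoric manifolds. The general case is the main theorem of Choi and Park \cite[Theorem~1.1]{CP16}.

\begin{theorem}[Choi--Park]\label{thm:main}
Suppose that $v$ is a vertex of a simplicial $(n-1)$-sphere $K$, and that $\lambda$ is a characteristic map over $\wed_v(K)$ with values in $\Z^{n+1}$, for which $\lambda(v_1),\lambda(v_2)$ are part of a basis of $\Z^{n+1}$. Then the Davis--Januszkiewicz classes of $\proj_{v_1}\lambda$ and $\proj_{v_2}\lambda$ determine that of $\lambda$. Moreover, $\lambda$ has any one of the following properties if and only if both projections have it:
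\begin{enumerate}
\item being non-singular,
\item being positively oriented,
\item being fan-giving.
\end{enumerate}
\end{theorem}

In \cite{CP16} the sphere $K$ is also assumed to be \emph{fan-like}, that is, to underlie a complete fan. We shall not need this assumption. Choi and Park used the theorem to classify toric manifolds of Picard number $3$. It is also the basis of their method of puzzles \cite{CP17}, and of the classification in Picard number $4$ by Choi, Jang and Vall\'ee \cite{CJV25}. These later papers quote the theorem, and the only proof of it known to us is the original one.

The substance of the theorem is the `if' part of (3). The original proof \cite[Proposition~4.7]{CP16} associates to $\lambda$ a map between spheres, whose degree is the Todd genus in the sense of Masuda \cite{Mas99}. It then combines three ingredients: statement (2); the injectivity of this map on the open stars of $v_1$ and $v_2$, taken from Ishida and Masuda \cite[Lemma~4.2]{IM12}; and the criterion that a positively oriented characteristic map of Todd genus one is fan-giving, a version of \cite[Lemma~4.1]{IM12}. The `only if' part comes from the projected fans of \cite{HM03}.

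Our proof needs none of these. We regard the two projected fans as piecewise linear homeomorphisms $\lambda_1$ and $\lambda_2$ from the cone over $K$ to $\R\times\R^{n-1}$. They have the same second component, so that $\lambda_1\lambda_2^{-1}(t,w)=(h_w(t),w)$, and each $h_w$ is increasing by the intermediate value theorem. A point of the cone over the wedge is then recovered from its image $(u_1,u_2,w)$ by means of the expression
\[
    \lambda_1^{-1}\bigl(\min\{u_1,h_w(u_2)\},\,w\bigr).
\]
Therefore the cones do not overlap. No orientation or degree enters this argument, which is the new part of the paper. The matrix form of $\lambda$ and the short proofs of (1) and (2) are those of \cite[Proposition~4.4]{CP16}. So is the idea for uniqueness, where we add the verification that changes of basis in the two projections can be carried out simultaneously.

Section~\ref{sec:wedge} describes the cone over a wedge, and Section~\ref{sec:fans} recalls characteristic maps and proves the one standard lemma on fans that we use. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and its analogue over $\Z_2$ in Section~\ref{sec:real}.

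\section{Wedge operations and cones}\label{sec:wedge}

Let $K$ be a simplicial complex on a finite set $V$. We call its maximal faces \emph{facets}. The \emph{cone over $K$} is the union of orthants
\[
    C(K)=\{x\in\R_{\ge0}^{V}\mid \supp x\in K\},
\]
where $\supp x$ is the set of indices of the nonzero coordinates of $x$.

Fix a vertex $v$, put $W=V\setminus\{v\}$, and let $I$ be an edge with new vertices $v_1$ and $v_2$. The \emph{wedge} of $K$ at $v$ is
\[
    L=\wed_v(K)=(I\star\link_K\{v\})\cup(\partial I\star(K\setminus\{v\})),
\]
where $\star$ denotes the join. In other words, for $\tau\subset W$ and $i=1,2$,
\begin{equation}\label{eqn:faces}
\begin{gathered}
    \tau\cup\{v_1,v_2\}\in L\iff\tau\cup\{v\}\in K,\\
    \tau\cup\{v_i\}\in L\iff\tau\in L\iff\tau\in K.
\end{gathered}
\end{equation}
Thus every facet of $L$ contains $v_1$ or $v_2$, and some facet contains both. The link of either new vertex is identified with $K$ by giving the other one the name $v$.

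We write points of $C(K)$ as $(s,y)$ and points of $C(L)$ as $(s_1,s_2,y)$, where $y\in\R^W$. The next lemma is an instance of the description of polyhedral products over wedges in \cite{BBCG15}.

\begin{lemma}\label{lem:min}
We have $(s_1,s_2,y)\in C(L)$ if and only if $(\min\{s_1,s_2\},y)\in C(K)$.
\end{lemma}
\begin{proof}
The minimum is nonnegative (resp.\ positive) exactly when both numbers are. Now use \eqref{eqn:faces} with $\tau=\supp y$.
\end{proof}

Recording $s_1-s_2$ as well, we get a homeomorphism $C(L)\cong C(K)\times\R$ which commutes with positive scalars. This recovers the familiar fact that $|L|$ is the suspension of $|K|$, so that $L$ is an $n$-sphere when $K$ is an $(n-1)$-sphere.

\section{Fans and characteristic maps}\label{sec:fans}

Our terminology follows \cite{CP16}. In this section $K$ is a simplicial $(n-1)$-sphere on $V$. Hence every facet has $n$ vertices, and every face with $n-1$ vertices lies in exactly two facets.

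\begin{definition}
A \emph{characteristic map} over $K$ is a map $\lambda\colon V\to\Z^n$ such that the vectors $\lambda(j)$, $j\in\sigma$, are linearly independent for each $\sigma\in K$. Two characteristic maps are \emph{Davis--Januszkiewicz equivalent}, or \emph{D-J equivalent}, if they differ by an element of $\GL_n(\Z)$.
\end{definition}

We also write $\lambda$ for the matrix with columns $\lambda(j)$, and for the linear map $\R^V\to\R^n$ that it defines.

\subsection{Fan-giving maps}

Let $\pos\lambda(\sigma)$ be the cone generated by $\lambda(j)$, $j\in\sigma$. We call $\lambda$ \emph{fan-giving} if these cones form a fan with underlying complex $K$, that is, if
\[
    \pos\lambda(\sigma)\cap\pos\lambda(\tau)=\pos\lambda(\sigma\cap\tau)
    \qquad\text{for all }\sigma,\tau\in K.
\]
The following is well known; compare \cite[Section~3]{CP16} and \cite[Lemma~3.1]{CJV25}.

\begin{lemma}\label{lem:fan}
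A characteristic map $\lambda$ is fan-giving if and only if it is injective on $C(K)$. In that case $\lambda\colon C(K)\to\R^n$ is a homeomorphism.
\end{lemma}
\begin{proof}
An injective map preserves the intersections of the orthants of $C(K)$, so it is fan-giving. Conversely, let $\lambda$ be fan-giving and $\lambda(x)=\lambda(x')$ with $x,x'\in C(K)$. This point equals $\lambda(z)$ for some $z$ supported in $\supp x\cap\supp x'$, and $x=z=x'$ by linear independence.

Now let $S$ be the union of all cones of the fan, and $Z$ the union of those of codimension at least two. Each cone of dimension $n-1$ is a wall of two cones of dimension $n$, which lie on opposite sides of it since their interiors are disjoint. So the nonempty set $S\setminus Z$ is open, as well as closed, in the connected set $\R^n\setminus Z$. Hence $S=\R^n$. The inverse map is continuous because it is linear on each of finitely many closed cones.
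\end{proof}

\subsection{Determinants and projections}

Let $o$ be an orientation of $K$, viewed as an alternating function with values $\pm1$ on ordered facets. For a facet $\sigma=\{j_1,\dotsc,j_n\}$, the nonzero integer
\[
    d_\lambda(\sigma)=o(j_1,\dotsc,j_n)\det(\lambda(j_1),\dotsc,\lambda(j_n))
\]
does not depend on the ordering. We call $\lambda$ \emph{non-singular} if all values of $d_\lambda$ are $\pm1$, and \emph{positively oriented} if they are all positive.

Now let $\lambda$ be a characteristic map over $L=\wed_v(K)$ such that $\lambda(v_i)$ is primitive. The \emph{projection} $\proj_{v_i}\lambda$ sends a vertex $j$ of $\link_L\{v_i\}\cong K$ to the class
\[
    [\lambda(j)]\in\Z^{n+1}/\langle\lambda(v_i)\rangle\cong\Z^n.
\]
Given an orientation $o$ of $L$, the link inherits the orientation $o(v_i,j_1,\dotsc,j_n)$. When signs matter, we identify the quotient with $\Z^n$ in such a way that $\det([z_1],\dotsc,[z_n])=\det(\lambda(v_i),z_1,\dotsc,z_n)$. Then
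\begin{equation}\label{eqn:det}
    d_{\proj_{v_i}\lambda}(\sigma)=d_\lambda(\sigma\cup\{v_i\})
\end{equation}
for each facet $\sigma$ of the link, in agreement with the orientation convention of \cite[Section~4]{CP16}. In particular, $\proj_{v_i}\lambda$ is a characteristic map over $K$.

\section{Characteristic maps over the wedge}\label{sec:main}

Let $K$, $v$ and $\lambda$ be as in Theorem~\ref{thm:main}, and put $L=\wed_v(K)$. In a basis of $\Z^{n+1}$ beginning with $\lambda(v_1),\lambda(v_2)$, the map $\lambda$ and its projections $\lambda_1=\proj_{v_2}\lambda$ and $\lambda_2=\proj_{v_1}\lambda$ take the form
\begin{equation}\label{eqn:form}
\begin{aligned}
    \lambda(s_1,s_2,y)&=(s_1+a_1y,\ s_2+a_2y,\ Ay),\\
    \lambda_i(s,y)&=(s+a_iy,\ Ay),
\end{aligned}
\end{equation}
where $a_1,a_2$ are integral row vectors and $A$ is an integral matrix with $n-1$ rows.

\begin{proposition}\label{prop:linear}
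The D-J classes of the two projections determine that of $\lambda$. The map $\lambda$ is non-singular (resp.\ positively oriented) if and only if both projections are.
\end{proposition}
\begin{proof}
Let $\lambda'$ be a second map of the form \eqref{eqn:form}, and suppose that $\lambda_i'=g_i\lambda_i$ with $g_i\in\GL_n(\Z)$. The column of $v$ shows that $g_i$ fixes the first basis vector. Thus
\[
    g_i=\begin{pmatrix}1&c_i\\0&B_i\end{pmatrix},\qquad
    a_i'=a_i+c_iA,\qquad A'=B_iA,
\]
with $B_i\in\GL_{n-1}(\Z)$. Since $\lambda$ has rank $n+1$, the rows of $A$ are independent, and so $B_1=B_2$. Therefore
\[
    \lambda'=\begin{pmatrix}1&0&c_1\\0&1&c_2\\0&0&B_1\end{pmatrix}\lambda
\]
is D-J equivalent to $\lambda$.

Every facet of $L$ contains $v_1$ or $v_2$. Hence, by \eqref{eqn:det}, the set of values of $d_\lambda$ is the union of the corresponding sets for the two projections. This proves the second assertion.
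\end{proof}

\begin{proposition}\label{prop:fan}
The map $\lambda$ is fan-giving if and only if both projections are.
\end{proposition}
\begin{proof}
Suppose that $\lambda_1$ and $\lambda_2$ are fan-giving. By Lemma~\ref{lem:fan} they are homeomorphisms $C(K)\to\R\times\R^{n-1}$. Their second components agree, so we may write
\[
    \lambda_1\lambda_2^{-1}(t,w)=(h_w(t),w).
\]
On the convex set $\{(t,t',w)\mid t<t'\}$, the function $h_w(t')-h_w(t)$ is continuous and never zero. Its value at $(0,1,0)$ is $1$, because $\lambda_1(s,0)=\lambda_2(s,0)=(s,0)$ for $s\ge0$. Hence it is positive, and every $h_w$ is increasing.

Let $(s_1,s_2,y)\in C(L)$ have image $(u_1,u_2,w)$ under $\lambda$, and put $s=\min\{s_1,s_2\}$. Then $(s,y)\in C(K)$ by Lemma~\ref{lem:min}. Writing $\lambda_i(s,y)=(t_i,w)$, we have
\[
    h_w(t_2)=t_1\qquad\text{and}\qquad u_i-t_i=s_i-s\ge0.
\]
Thus $u_1\ge t_1$ and $h_w(u_2)\ge t_1$, and at least one of these is an equality since $s=s_1$ or $s=s_2$. It follows that
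\begin{equation}\label{eqn:inverse}
    (s,y)=\lambda_1^{-1}\bigl(\min\{u_1,h_w(u_2)\},\,w\bigr).
\end{equation}
So the image determines $y$, and then also $s_i=u_i-a_iy$. Hence $\lambda$ is injective on $C(L)$, that is, fan-giving.

Conversely, suppose that $\lambda$ is injective on $C(L)$, and let $(s,y),(s',y')\in C(K)$ have the same image under $\lambda_1$. For large $T$, the points $(s,\,T-a_2y,\,y)$ and $(s',\,T-a_2y',\,y')$ lie in $C(L)$ by Lemma~\ref{lem:min}. They have the same image under $\lambda$, so they are equal. Thus $\lambda_1$ is injective on $C(K)$, and by symmetry so is $\lambda_2$.
\end{proof}

Propositions~\ref{prop:linear} and~\ref{prop:fan} together prove Theorem~\ref{thm:main}. Figure~\ref{fig:slice} shows the meaning of \eqref{eqn:inverse}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.8]
    \foreach \x/\y in {-2.6/-1.88,-1.8/-1.64,-1/-1.4,-0.7/-0.5,-0.4/0.4,0.3/1.1,1/1.8}{
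        \draw[->,gray] (\x,\y)--(3,\y);
        \draw[->,gray] (\x,\y)--(\x,2.8);
    }
    \draw[ultra thick] (-3.4,-2.12)--(-1,-1.4)--(-0.4,0.4)--(1.9,2.7);
    \node[right] at (1.9,2.7) {$u_1=h_w(u_2)$};
    \node[right] at (3.1,-0.1) {$s_1>s_2$};
    \node[left] at (-2.7,0.6) {$s_2>s_1$};
\end{tikzpicture}
\caption{The $(u_1,u_2)$-plane over a fixed $w$. The points with $s_1=s_2$ map to an increasing curve. Raising $s_1$ or $s_2$ traces out a ray, and rays starting at different points of the curve never meet.}
\label{fig:slice}
\end{figure}

\begin{remark}
One may prefer to call $\lambda$ positive when it is positively oriented for \emph{some} orientation, that is, when $d_\lambda$ has constant sign. Statement (2) holds in this sense too. Indeed, the two sets of values in the proof of Proposition~\ref{prop:linear} have a common element, given by a facet containing both $v_1$ and $v_2$.
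\end{remark}

\begin{remark}
As in \cite[Propositions~4.4 and~4.7]{CP16}, the lattice has rank exactly $n+1$. Statement (3) fails for larger ranks. Let $K$ be the pentagon with consecutive vertices $v,2,3,4,5$, and let $\lambda$ be the quotient map of $\Z^6$ by $e_{v_1}+e_3-e_{v_2}-e_4$. The kernels of the projections are spanned by $e_v+e_3-e_4$ and by $e_v+e_4-e_3$. As $\{v,3\}$ and $\{v,4\}$ are not faces, both projections are injective on $C(K)$. However, $\lambda$ identifies the points $e_{v_1}+e_3$ and $e_{v_2}+e_4$ of $C(L)$.
\end{remark}

\section{Application: The real analogue}\label{sec:real}

Small covers and real topological toric manifolds are described by maps with values in a vector space over $\Z_2$. Such a map is \emph{non-singular} if it sends every facet to a basis. Projections and D-J equivalence are defined as before. We finish with the companion result \cite[Theorem~1.2]{CP16}.

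\begin{theorem}[Choi--Park]
Suppose that $v$ is a vertex of a simplicial $(n-1)$-sphere $K$, and that $\lambda$ maps the vertices of $\wed_v(K)$ to $\Z_2^{n+1}$, with $\lambda(v_1)$ and $\lambda(v_2)$ linearly independent. Then the D-J classes of the two projections determine that of $\lambda$, and $\lambda$ is non-singular exactly when both projections are.
\end{theorem}
\begin{proof}
The form \eqref{eqn:form} is available over $\Z_2$. It shows that $(s_1,s_2,y)\in\ker\lambda$ if and only if $(s_i,y)\in\ker\lambda_i$ for $i=1,2$. Over a field, a matrix of given size is determined by its kernel up to row operations, which proves the first assertion. The second follows from \eqref{eqn:det}, with determinants taken in $\Z_2$, because every facet of the wedge contains $v_1$ or $v_2$.
\end{proof}

\end{document}
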